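\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathsf d}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\trel}{t_{\mathrm{rel}}}

\title{Optimal Convergence Rates for Andersen Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Andersen dynamics, particles move by Newton's equations and each one has its
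velocity resampled at a rate $\nu$. Suppose that the Hessian of the potential is
bounded below by $-K$ and that the Gibbs measure satisfies a logarithmic Sobolev
inequality with constant $\rho$. We prove that relative entropy decays at the rate
$\nu\rho/(24(\nu^2+K+\rho))$, for every $\nu>0$ and every number of particles. This rate
is optimal up to a universal factor in all parameter regimes, and the logarithmic
Sobolev inequality is necessary. For Lipschitz forces we deduce dimension-free
Wasserstein bounds that need no smallness of the interaction. For weakly interacting
particles on a torus we also extend the contraction theorem of Bou-Rabee and Eberle
to a range of collision frequencies of optimal order, and we replace its exponential
loss in $\nu$ by the optimal factor $1/\nu$.
\end{abstract}

\section{Introduction}

Andersen's thermostat \cite{An} keeps a system of $m$ particles at a fixed
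temperature by interrupting its Hamiltonian motion at the times of a Poisson process
of intensity $\lambda$. At each such collision, one particle chosen at random
receives a new Gaussian velocity. For $m=1$ the process is randomized Hamiltonian
Monte Carlo (RHMC). One would like to know how the speed of convergence to
equilibrium depends on the frequency per particle $\nu=\lambda/m$, and for which
potentials it stays bounded away from zero as $m\to\infty$.

Early bounds are due to E and Li \cite{ELi} and Li \cite{Li}. Bou-Rabee and Eberle
\cite{BE} obtained dimension-free rates for non-convex potentials by a coupling
method. Their main result \cite[Theorem 3.8]{BE} concerns particles on a circle of
diameter $D$. At unit temperature, let $L$ and $J_*$ bound the diagonal and the
off-diagonal second derivatives of the potential. If
\begin{equation}\label{eq:BE}
\nu D\ge \frac{25}{6}+11LD^2\qquad\text{and}\qquad
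(m-1)J_*\le\frac{\max(2\sqrt L D,1)}{300D^2}\,e^{-\nu D},
\end{equation}
then an $\ell^1$ Wasserstein distance contracts at the rate
$c_{\mathrm{BE}}=\frac{\nu}{90}e^{-\nu D}$. Thus low frequencies are excluded, and at
high frequencies both the rate and the admissible interaction are exponentially
small. State-dependent collision rates are treated in \cite{BW}.

More is known for RHMC and for the kinetic Langevin diffusion. Rates of the form
$\nu\rho/(\nu^2+K+\rho)$, where $\rho$ is a Poincar\'e constant, hold in $L^2$
\cite{CLW,LW,FLL}. In high dimension, however, the initial $L^2$ distance is
typically exponentially large. The R\'enyi bounds in \cite{LuLuo} reduce this loss,
with a rate that still depends on the initial divergence. Relative entropy scales
linearly with $m$ and avoids the problem. Monmarch\'e \cite{Mo} proved entropy decay
for idealized HMC and pointed out the difficulty of extending his method to
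Andersen's thermostat. Lu \cite{Lu} found the sharp entropy rate for Langevin
dynamics with a convex potential. Li and Lu developed the corresponding space-time
inequalities \cite{LL1,LL2}, including decay under semiconvexity and a compatible
Talagrand inequality. The result closest to ours is that of Monmarch\'e and Wang
\cite{MW}. They prove entropy decay for RHMC when $\nabla^2U\ge-K$ and a logarithmic
Sobolev inequality (LSI) holds with a constant $\rho>K$, and they expect the LSI to
be necessary. See also \cite{MSWW}. The condition $K<\rho$ allows only mild
non-convexity.

We prove entropy decay for all $m$, $\nu$, $K$ and $\rho$, with a rate of optimal
order, and we show that the LSI is indeed necessary. The absence of any relation
between $K$ and $\rho$ improves on \cite{MW} already for $m=1$. For Lipschitz forces,
Wasserstein convergence follows. In the mean-field rotor model, for instance, we get
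dimension-free rates at every collision frequency and at every coupling strength
below the phase transition. We then return to contraction between two arbitrary
initial laws, as studied in \cite{BE}. We prove it for $\nu\ge6\sqrt L$ and weak
interactions, and we show that it can fail for $\nu<\sqrt L$. It can also fail, at
all frequencies, if the LSI is the only structural assumption.

The entropy proof starts from Lu's idea \cite{Lu} of pairing the velocity with an
optimal displacement, and we modify it in two ways. First, we transport in time and
space simultaneously. Space-time Brenier maps were used by Serre \cite{Se} for
divergence-free positive tensors; here they remove the need to differentiate a
transport map in time. Second, we transport to the result of one proximal step
\cite{JKO} instead of to equilibrium, which absorbs the negative curvature. This
step plays the role of the resolvent in $L^2$ hypocoercivity, cf.\ \cite{FLL}. Our
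couplings use the velocity shift of \cite{BE}, but we account for the shifts by one
change of measure over a long time interval, in the spirit of \cite{HMS,Wa}.

\section{Andersen dynamics and couplings}

\subsection{Andersen dynamics}

There are $m$ particles of unit mass in dimension $n$, and $d=mn$. The configuration
space $\M$ is $\R^d$ or the torus $\T_\ell^d=(\R/\ell\mathbb Z)^d$. On the torus,
$|x-\tilde x|$ is the geodesic distance, and functions are identified with their
periodic lifts. We take the inverse temperature $\beta$ equal to $1$. The general
case follows on replacing $(U,\nu,t,v)$ by $(\beta U,\sqrt\beta\nu,t/\sqrt\beta,\sqrt\beta v)$.

Let $H(x,v)=U(x)+|v|^2/2$, and let $\phi_t$ be the flow of $\dot x=v$,
$\dot v=-\nabla U(x)$. The Andersen process $(X_t,V_t)$ follows this flow between
collisions. The particles collide at the times of independent Poisson processes of
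rate $\nu=\lambda/m$. At the $k$-th collision, the velocity of the colliding particle
is replaced by an independent standard Gaussian vector $\xi_k\in\R^n$. We write
$(p_t)$ for the transition semigroup. Its generator is
\[
\mathcal G=\mathcal L+\mathcal A,\qquad
\mathcal L=v\cdot\nabla_x-\nabla U\cdot\nabla_v,\qquad
\mathcal A=\nu\sum_{i=1}^m(P_i-\mathrm{Id}),
\]
where $P_i$ integrates $v_i$ against the standard Gaussian law. Both the flow and
the collisions preserve $\Pi=\Pi_x\otimes\N$, where $\Pi_x\propto e^{-U}dx$ and $\N$
is the standard Gaussian law on $\R^d$.

\subsection{Entropy and transport}

Relative entropy is denoted by $\KL$. The measure $\Pi_x$ satisfies LSI$(\rho)$ if
\[
\KL(g\Pi_x\mid\Pi_x)\le\frac1{2\rho}\int\frac{|\nabla g|^2}{g}\,d\Pi_x
\]
for all probability densities $g\in W^{1,1}_{\rm loc}$. It suffices to check this
for smooth positive $g$ that are constant outside a compact set. We use the
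standard facts on the LSI from \cite[Chapter 5]{BGL}: the Bakry--\'Emery criterion,
tensorization, and stability under Lipschitz maps and bounded perturbations.

Let $\theta(t)$ be the smallest constant such that
\[
\KL(\mu p_t\mid\Pi)\le\theta(t)\,\KL(\mu\mid\Pi)\qquad\text{for all }\mu .
\]
The function $\theta$ is nonincreasing, submultiplicative and at most $1$. The
\emph{relaxation time} is $\trel=\inf\{t:\theta(t)\le1/4\}$.

We write $\W_2$ for the quadratic Wasserstein distance, and $\W_{2,a}$ for the one on
phase space with cost $a^2|x-\tilde x|^2+|v-\tilde v|^2$. By the Otto--Villani theorem
\cite{OV}, LSI$(\rho)$ implies
\begin{equation}\label{eq:T2}
\W_{2,a}(\mu,\Pi)^2\le2\max(1,a^2/\rho)\,\KL(\mu\mid\Pi).
\end{equation}

\subsection{A shifted coupling}\label{sec:shift}

Consider two copies of some of the particles, with common collision times. Let $z$
and $w$ be the differences of their positions and velocities. On the torus we use
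continuous lifts, and $z_0$ is a shortest difference. Fix $\gamma\ge0$. When particle
$i$ takes part in the $k$-th collision, the first copy receives $\xi_k$ and the second
receives $\hat\xi_k=\xi_k+b_k$ with $b_k=\gamma z_i$. Thus $w_i$ jumps to $-\gamma z_i$.
For $\gamma=0$ this is the synchronous coupling. Put
\[
Q=|z|^2+2z\cdot w/\nu+3|w|^2/\nu^2,\qquad r=|z|+|w|/\nu .
\]
One checks directly that
\begin{equation}\label{eq:Qequiv}
\tfrac13r^2\le Q\le3r^2,\qquad
\tfrac12\big(|z|^2+|w|^2/\nu^2\big)\le Q\le\tfrac72\big(|z|^2+|w|^2/\nu^2\big).
\end{equation}

\begin{lemma}\label{lem:shift}
Suppose that $\dot z=w$ and $|\dot w|\le M|z|$ between collisions, where
$0<M\le\nu^2/36$. If $\gamma=0$, then $\E Q_t\le e^{4Mt/\nu}\E Q_0$. If $\gamma=2M/\nu$,
then
\[
\E Q_t\le e^{-Mt/\nu}\,\E Q_0\qquad\text{and}\qquad
\frac12\,\E\sum_k|b_k|^2\le\frac{12}7M\,\E Q_0 .
\]
\end{lemma}

The proof is in Section \ref{sec:Wproofs}. For $\gamma>0$ the second copy is not an
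Andersen process, and the discrepancy is measured as follows. Fix a finite time
horizon. Let $\mathcal F$ consist of the initial states, all collision times and
labels, and the Gaussian vectors of any particles that are not shifted. Given
$\mathcal F$, the shift $b_k$ depends only on the $\xi_j$ with $j<k$. Hence
$\xi\mapsto\hat\xi$ is a triangular bijection that preserves Lebesgue measure. The
conditional density of $\hat\xi$ with respect to the standard Gaussian law, evaluated
at $\hat\xi$, is therefore
\begin{equation}\label{eq:Theta}
\Theta=\exp\sum_k\Big(b_k\cdot\xi_k+\tfrac12|b_k|^2\Big),\qquad\text{and}\qquad
\E\log\Theta=\frac12\,\E\sum_k|b_k|^2 .
\end{equation}

\section{Main Results}

We begin with relative entropy, where the answer is complete up to universal
constants. We then turn to Wasserstein convergence to equilibrium, and finally to
contraction between two arbitrary laws.

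\subsection{Entropy decay at every collision frequency}

\begin{assumption}\label{ass}
The force $\nabla U$ is locally Lipschitz, and $U+K|x|^2/2$ is convex for some
$K\ge0$. If $\M=\R^d$, then also $\int(1+|x|^2+|\nabla U|^2)e^{-U}dx<\infty$.
\end{assumption}

Under this assumption $U\ge-C(1+|x|^2)$, so by conservation of energy the flow
exists for all times. The assumption holds for every $C^2$ potential on the torus.

\begin{theorem}\label{thm:ent}
Suppose that Assumption \ref{ass} holds and that $\Pi_x$ satisfies LSI$(\rho)$. For any
$\nu>0$, set
\begin{equation}\label{eq:c}
\Lambda=\sqrt{\nu^2+K+\rho},\qquad c=\frac{\nu\rho}{24\,(\nu^2+K+\rho)} .
\end{equation}
Then $\theta(4/\Lambda)\le e^{-4c/\Lambda}$, and for all $\mu$ and all $t\ge0$,
\[
\KL(\mu p_t\mid\Pi)\le1.1\,e^{-ct}\,\KL(\mu\mid\Pi).
\]
\end{theorem}

The proof is given in Section \ref{sec:entproof}. The rate is largest at
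$\nu=\sqrt{K+\rho}$, where $c=\rho/(48\sqrt{K+\rho})$. The next theorem, proved in Section
\ref{sec:converse}, shows that the LSI cannot be weakened and that the order of the
rate cannot be improved.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] Let $U\in C^2$ satisfy Assumption \ref{ass}. If $\theta(t)<1$ for some $\nu>0$
and $t>0$, then $\Pi_x$ satisfies an LSI with constant
$(1-\theta(t))K/\sinh^2(\sqrt Kt)$. For $K=0$ this is read as $(1-\theta(t))/t^2$.
\item[(ii)] For all $\nu>0$, $\rho>0$ and $K\ge0$,
\[
\frac1{48}\,\frac{\nu^2+K+\rho}{\nu\rho}\ \le\ \sup\trel\ \le\ 35\,\frac{\nu^2+K+\rho}{\nu\rho},
\]
where the supremum is over all $m$, $n$, $\M$ and $U$ that satisfy the hypotheses of
Theorem \ref{thm:ent} with these constants.
\end{enumerate}
\end{theorem}

Consider a family of systems with common $K$ and $\nu$. By the two theorems, the
relaxation times are bounded if and only if the LSI constants are bounded away
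from zero. Moreover, if $\rho$ is the best LSI constant and $\nu^2\ge K+\rho$, then
$1-\theta(4/\Lambda)$ lies between two universal multiples of $\rho/\nu^2$ for each
individual $C^2$ potential.

\subsection{Wasserstein convergence without weak interactions}

\begin{theorem}\label{thm:W}
In the setting of Theorem \ref{thm:ent}, let $\nabla U$ be $M$-Lipschitz with $M\ge\rho$.
\begin{enumerate}
\item[(i)] For every $\nu>0$, every initial law $\mu$ and every $t\ge0$,
\[
\W_{2,\sqrt\rho}(\mu p_t,\Pi)\le4\,R(\mu)\,(1+\sqrt Mt)^{1/2}\,e^{-ct/2},
\]
where $R(\mu)^2=\iint(M|x-\tilde x|^2+|v-\tilde v|^2)\,\mu(dx\,dv)\,\Pi(d\tilde x\,d\tilde v)$.
\item[(ii)] If $\nu\ge6\sqrt M$, then for all $\mu$ and $t\ge0$,
\[
\W_{2,\nu}(\mu p_t,\Pi)\le7\sqrt{M/\rho}\;e^{-ct/12}\,\W_{2,\nu}(\mu,\Pi).
\]
\end{enumerate}
\end{theorem}

Part (i) includes deterministic initial states. On the torus, let $D=\sqrt n\,\ell/2$
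be the diameter for one particle. Then $R(\mu)^2\le m(MD^2+n)+\int|v|^2d\mu$, so the
squared distance per particle decays uniformly in $m$. By the Cauchy--Schwarz
inequality, so does the $\ell^1$ distance per particle.

For $U\in C^2(\T_\ell^d)$, we use operator norms of the $n\times n$ blocks of the
Hessian and define
\[
L=\max_i\sup_x\|\nabla^2_{ii}U\|,\qquad
J_{ij}=\sup_x\|\nabla^2_{ij}U\|\ \ (i\ne j),\qquad J_{ii}=0,\qquad
J=\max_i\sum_jJ_{ij}.
\]
Then $\|\nabla^2U\|\le L+J$.

\begin{example}[Weak interactions]
The measure $\Pi_x$ satisfies an LSI with constant $2\pi\ell^{-2}e^{-LD^2/4}-J$ whenever
this number is positive. To see this, let $\Psi$ apply $\ell$ times the Gaussian
distribution function to each coordinate. This map is $\ell/\sqrt{2\pi}$-Lipschitz
and sends the measure proportional to $e^{-U\circ\Psi}\N$ to $\Pi_x$. The oscillation of
$U$ in one particle is at most $LD^2/4$. So the one-particle conditionals of
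$e^{-U\circ\Psi}\N$ satisfy LSI$(e^{-LD^2/4})$, and the mixed derivatives of its potential
are bounded by $\ell^2J_{ij}/(2\pi)$. By \cite[Theorem 1]{OR}, a measure on a product of
Euclidean spaces satisfies an LSI whose constant is the conditional constant
minus the norm of the matrix of these bounds. The claim follows.

For $n=1$, the conditions \eqref{eq:BE} thus allow $\rho=\pi\ell^{-2}e^{-LD^2/4}$ and
$K=L+J\le L+\rho$. They give $LD^2\le\nu D/11$ and $\Lambda^2\le1.12\,\nu^2$, and hence
\[
c\ \ge\ 2.6\,(\nu D)^{-2}e^{43\nu D/44}\,c_{\mathrm{BE}}\ \ge\ 8\,c_{\mathrm{BE}} .
\]
\end{example}

\begin{example}[Mean-field rotors]
Let $U(x)=-\frac{\kappa}{2m}\sum_{i,j}\cos(x_i-x_j)$ on $\T_{2\pi}^m$ with $\kappa>0$, so
that $\|\nabla^2U\|\le\kappa$. By \cite{BB}, the LSI holds uniformly in $m$ for every
$\kappa$ below the critical value $2$. Theorems \ref{thm:ent} and \ref{thm:W} give
dimension-free rates in this whole phase and for all $\nu>0$. In comparison,
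\eqref{eq:BE} forces $\kappa<2\cdot10^{-5}$.
\end{example}

\begin{example}[Convex potentials]
If $U$ is $\rho$-strongly convex on $\R^d$, then $K=0$, and $\nu=\sqrt\rho$ gives
$c=\sqrt\rho/48$ for every $m$. The restriction on $\nu$ in \cite[Theorem 3.2]{BE} is
therefore not needed for convergence to equilibrium. For $m=1$ this order of the
entropy rate is due to \cite{MW}.
\end{example}

\subsection{Contractivity on a high-dimensional torus}

Given $M>0$, let $\W_\dd$ be the $L^1$ Wasserstein distance for the metric
\[
\dd\big((x,v),(\tilde x,\tilde v)\big)=\sum_{i=1}^m
\min\Big(1,\ 8\sqrt M\big(|x_i-\tilde x_i|+|v_i-\tilde v_i|/\nu\big)\Big).
\]
For $n=1$, it is equivalent to the distance function of \cite[Theorem 3.8]{BE}, with
constants that do not depend on $m$.

\begin{theorem}\label{thm:pair}
There is a universal constant $\varepsilon_0>0$ with the following property. Let
$U\in C^2(\T_\ell^d)$, and let $M>0$ satisfy
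\[
L\le M\le\nu^2/36\qquad\text{and}\qquad J\le\varepsilon_0Me^{-5MD^2}.
\]
Then for all $\mu$, $\tilde\mu$ and $t\ge0$,
\[
\W_\dd(\mu p_t,\tilde\mu p_t)\le5\,e^{-c't}\,\W_\dd(\mu,\tilde\mu),\qquad
c'=\varepsilon_0\,\frac M\nu\,e^{-5MD^2}.
\]
\end{theorem}

Keeping $M$ fixed as $\nu$ grows, we obtain a rate of order $1/\nu$ under a condition on
$J$ that does not involve $\nu$. Under \eqref{eq:BE} one may take $M=\max(L,1/(4D^2))$,
and then $MD^2\le\nu D/11$. Compared with \cite{BE}, the admissible interaction and the
rate are multiplied by at least $\varepsilon_0(\nu D)^{-2}e^{6\nu D/11}$. Our
$\varepsilon_0$ is very small and we have a prefactor $5$, so for moderate $\nu D$ the
explicit constants of \cite{BE} are better for this particular statement.

\begin{remark}[Free streaming]
For $U=0$ and $n=1$, the choice $M=\min(D^{-2},\nu^2/36)$ gives a rate of order
$\min(\nu,1/(\nu\ell^2))$ for all $\nu>0$. No better order is possible. Indeed,
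$p_t\sin v_1=e^{-\nu t}\sin v_1$. Also, if $X_0=0$ and $V_0\sim\N$, the lift of the first
coordinate of $X_t$ is centered Gaussian given the collision times, and its second
moment is at most $2t/\nu$. By Jensen's inequality, $\cos(2\pi x_1/\ell)$ then has mean
at least $e^{-4\pi^2t/(\nu\ell^2)}$ at time $t$.
\end{remark}

Unlike Theorem \ref{thm:ent}, contraction between arbitrary laws requires a lower
bound on $\nu$, and it does not follow from the LSI.

\begin{proposition}\label{prop:no}
\begin{enumerate}
\item[(i)] Let $n=1$ and $U(x)=L(\ell/2\pi)^2\sum_i\cos(2\pi x_i/\ell)$, so that $J=0$. For
all $M,t>0$,
\[
\sup_{y\ne\tilde y}\frac{\W_\dd(\delta_yp_t,\delta_{\tilde y}p_t)}{\dd(y,\tilde y)}\ge
e^{(\sqrt L-\nu)t}.
\]
Hence the threshold $\nu\ge6\sqrt L$ in Theorem \ref{thm:pair} is optimal up to the
factor $6$.
\item[(ii)] There is a potential on $\R^2$ that satisfies the hypotheses of Theorem
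\ref{thm:W} and for which, at every $\nu>0$, the Lipschitz constant of
$p_tx_2$ grows exponentially in $t$. Hence $\Pi$ cannot be replaced by an arbitrary law
$\tilde\mu p_t$ in Theorem \ref{thm:W}(ii).
\end{enumerate}
\end{proposition}

We do not determine the largest interaction strength for which the conclusion of
Theorem \ref{thm:pair} holds.

\section{Proof of the entropy bound}\label{sec:entproof}

It suffices to treat laws $\mu$ with a bounded density with respect to $\Pi$. The
general case follows by truncating and normalizing the density and using lower
semicontinuity of $\KL$. By invariance of $\Pi$, the same bound holds for the density
of $\mu_t=\mu p_t$. Let $q_t$ be the law of $X_t$. Let $k(t,x)$ be the entropy relative to
$\N$, and $u(t,x)$ the mean, of the law of $V_t$ given $X_t=x$. With
$k_t=\int k(t,x)\,q_t(dx)$, we have
\begin{equation}\label{eq:chain}
E_t:=\KL(\mu_t\mid\Pi)=\KL(q_t\mid\Pi_x)+k_t,\qquad |u|^2\le2k .
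\end{equation}
The last bound is the case of linear $F$ in the variational inequality
\begin{equation}\label{eq:DV}
\int F\,dp\le\KL(p\mid\N)+\log\int e^F\,d\N .
\end{equation}

\subsection{Entropy dissipated by collisions}

\begin{lemma}\label{lem:diss}
For every $T>0$, we have $E_0-E_T\ge\nu\int_0^Tk_t\,dt$.
\end{lemma}

\begin{proof}
Let $P=m^{-1}\sum_iP_i$ be the kernel of one collision. The differences
$E_t-\KL(\mu_tP_i\mid\Pi)$ are the conditional entropies of the single velocities. By
tensorization of entropy for the product measure $\N$, their sum is at least $k_t$. By
convexity, $\KL(\mu_tP\mid\Pi)\le E_t-k_t/m$. Conditioning on the last collision in
$[t,t+h]$ gives
\[
\mu_{t+h}=e^{-\lambda h}(\phi_h)_\#\mu_t
+\int_t^{t+h}\lambda e^{-\lambda(t+h-s)}(\phi_{t+h-s})_\#(\mu_sP)\,ds .
\]
The flow preserves relative entropy, and $E_s\le E_t$ for $s\ge t$. Using convexity
again, we get $E_{t+h}\le E_t-\nu e^{-\lambda h}\int_t^{t+h}k_s\,ds$. Now sum over a partition
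of $[0,T]$ and let its mesh tend to zero.
\end{proof}

\subsection{Optimal transport in time and space}

Fix $T>0$ and define
\[
b=\frac\pi T,\qquad \omega(t)=\frac2T\sin^2(bt),\qquad \Omega=-\log\omega,\qquad
A=\frac2T\int_0^Tk_t\,dt .
\]
Then $\omega$ is a probability density on $(0,T)$, $\Omega''\ge2b^2$, and
$\int\omega k_t\,dt\le A$. On the strip $(0,T)\times\M$, with its product metric, consider
\[
\bar q=\omega(t)\,dt\,q_t(dx),\qquad
\bar\Pi=\omega(t)\,dt\,\Pi_x(dx)\propto e^{-\bar U},\qquad
\bar U(t,x)=\Omega(t)+U(x).
\]
The following estimate is the core of the proof.

\begin{lemma}\label{lem:st}
For every probability measure $\sigma$ on the strip,
\[
\KL(\bar q\mid\bar\Pi)\le3A+\KL(\sigma\mid\bar\Pi)
+\frac{K+\nu^2+4b^2}2\,\W_2(\bar q,\sigma)^2 .
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. By conditioning $\sigma$ on large
balls, we may also assume that it has bounded support. Write $\bar q=g\bar\Pi$,
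$\sigma=h\bar\Pi$ and $W=\W_2(\bar q,\sigma)$.

\emph{The transport map.} We use the Brenier--McCann theorem and the Jacobian
equation; see \cite[Chapters 10 and 11]{Vi}, and \cite{CE} for periodic measures. The
optimal map from $\bar q$ to $\sigma$ has the form $y\mapsto y-\zeta(y)$, where $y=(t,x)$,
$\zeta=\nabla\psi$ and $\int|\zeta|^2d\bar q=W^2$. The function $|y|^2/2-\psi$ is convex on
$\R^{1+d}$, and in the torus case $\psi$ is periodic in $x$. Since $\sigma$ has bounded
support, we can choose $\psi$ with $|\nabla\psi|\le C(1+|y|)$. Let $G$ be the Alexandrov
Hessian of $|y|^2/2-\psi$. For $\bar q$-almost every $y$, the matrix $G$ is positive
definite and
\[
g(y)e^{-\bar U(y)}=h(y-\zeta)\,e^{-\bar U(y-\zeta)}\det G .
\]
Since $\bar U(y-\zeta)\ge\bar U(y)-\nabla\bar U(y)\cdot\zeta-K|\zeta|^2/2$, this implies
\begin{equation}\label{eq:MA}
-\log\det G-\nabla\bar U\cdot\zeta\le\log h(y-\zeta)-\log g(y)+\tfrac K2|\zeta|^2 .
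\end{equation}

\emph{The equation of motion.} Let $S$ have density $\omega$ and be independent of the
process. Put $V=V_S$ and $\bar V=(1,V)$. Below, functions of $y$ are evaluated at
$(S,X_S)$, which has law $\bar q$. Let $\eta=(\eta_0,\eta_x)$ be a smooth vector field on
$[0,T]\times\M$ that grows at most linearly, together with its derivative. We apply
Dynkin's formula to $\omega(t)(\eta_0+\eta_x\cdot v)$. This function vanishes at $t=0$ and
$t=T$. Using $\mathcal Av=-\nu v$ and $\omega'=-\omega\Omega'$, we obtain
\begin{equation}\label{eq:dynkin}
0=\E\Big[\bar V^{\top}(\nabla\eta)\bar V-\nabla\bar U\cdot\eta-(\nu+\Omega')\,\eta_x\cdot V\Big].
\end{equation}
All terms are integrable by Assumption \ref{ass}, because $\mu_t\le C\Pi$ and $\omega\Omega'$
is bounded.

Take $\eta=\nabla\psi_\varepsilon$, where $\psi_\varepsilon$ is a standard mollification of
$\psi$. Then $\nabla\eta=I-G_\varepsilon$ with $G_\varepsilon\ge0$. As $\varepsilon\to0$, we have
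$G_\varepsilon\to G$ and $\eta\to\zeta$ almost everywhere, and $\eta$ obeys a uniform linear
bound. Apply Fatou's lemma to $\bar V^\top G_\varepsilon\bar V$ and dominated convergence
to the other terms. This shows that $\bar V^\top G\bar V$ is integrable and that
\begin{equation}\label{eq:fatou}
0\le\E\Big[\bar V^{\top}(I-G)\bar V-\nabla\bar U\cdot\zeta-(\nu+\Omega')\,\zeta_x\cdot V\Big].
\end{equation}

\emph{The quadratic term.} Let $G'$ be the spatial block of $G$, and let
$\varsigma=\det G/\det G'$ be its Schur complement. For $\bar v=(1,v)$, completing the
square gives $\bar v^\top G\bar v=(v-v_0)^\top G'(v-v_0)+\varsigma$ for some $v_0$. Since
$e^{1-\varsigma}\le1/\varsigma$,
\[
\int e^{\bar v^\top(I-G)\bar v/2}\,\N(dv)=e^{(1-\varsigma)/2}(\det G')^{-1/2}\le(\det G)^{-1/2}.
\]
By \eqref{eq:DV}, it follows that
\begin{equation}\label{eq:stress}
\E\big[\bar V^\top(I-G)\bar V\,\big|\,S,X_S\big]\le2k-\log\det G .
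\end{equation}

\emph{The linear term.} Put $B=\nu^2+4b^2$. Then
$\omega(\nu+\Omega')^2=\frac2T(\nu\sin bt-2b\cos bt)^2\le2B/T$. By \eqref{eq:chain} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lin}
\big|\E[(\nu+\Omega')\zeta_x\cdot V]\big|=\big|\E[(\nu+\Omega')\zeta_x\cdot u]\big|
\le W\sqrt{2BA}\le A+\tfrac B2W^2 .
\end{equation}
We insert \eqref{eq:stress}, then \eqref{eq:MA}, and finally \eqref{eq:lin} into
\eqref{eq:fatou}. The result is
\[
0\le2A+\KL(\sigma\mid\bar\Pi)-\KL(\bar q\mid\bar\Pi)+\tfrac K2W^2+A+\tfrac B2W^2 .\qedhere
\]
\end{proof}

\subsection{The proximal step}

We now optimize over $\sigma$. The next lemma is a dual form of the
hypercontractivity of Hamilton--Jacobi equations \cite{BoGL}. We include a direct proof.

\begin{lemma}\label{lem:prox}
Suppose that $2b^2\ge\rho$. Then for every $s>0$,
\[
\Phi(s):=\inf_\sigma\Big\{\KL(\sigma\mid\bar\Pi)+\frac s2\,\W_2(\bar q,\sigma)^2\Big\}
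\le\frac s{s+\rho}\,\KL(\bar q\mid\bar\Pi).
\]
\end{lemma}

\begin{proof}
By the Bakry--\'Emery criterion and tensorization, $\bar\Pi$ satisfies LSI$(\rho)$. The
sublevel sets of the entropy are weakly compact, and both terms in the infimum are
lower semicontinuous. So there is a minimizer $\sigma=h\bar\Pi$. Let
$W_s=\W_2(\bar q,\sigma)$.

Let $\eta$ be a smooth vector field with compact support in the open strip, and push
$\sigma$ forward by $y\mapsto y+\varepsilon\eta(y)$. The entropy changes by
$\varepsilon\int(\nabla\bar U\cdot\eta-\operatorname{div}\eta)\,d\sigma+o(\varepsilon)$, and the
distance to $\bar q$ grows by at most $|\varepsilon|\,\|\eta\|_{L^2(\sigma)}$. Minimality gives
\[
\Big|\int(\nabla\bar U\cdot\eta-\operatorname{div}\eta)\,d\sigma\Big|\le sW_s\|\eta\|_{L^2(\sigma)} .
\]
By the Riesz representation theorem, $h\in W^{1,1}_{\rm loc}$ and
$\int|\nabla h|^2h^{-1}d\bar\Pi\le s^2W_s^2$. The LSI then yields
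$\Phi(s)\le\frac{s(s+\rho)}{\rho}\cdot\frac{W_s^2}2$.

As an infimum of affine functions, $\Phi$ is concave, and $W_s^2/2$ is a supergradient
at $s$. Hence $\Phi'\ge\frac{\rho}{s(s+\rho)}\Phi$ almost everywhere, which means that
$(1+\rho/s)\Phi(s)$ is nondecreasing. Its limit as $s\to\infty$ is at most
$\KL(\bar q\mid\bar\Pi)$, as the choice $\sigma=\bar q$ shows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ent}]
Take $T=4/\Lambda$, so that $2b^2=\pi^2\Lambda^2/8\ge\rho$, and put $s=K+\nu^2+4b^2$. Lemmas
\ref{lem:st} and \ref{lem:prox} give $\KL(\bar q\mid\bar\Pi)\le3A(1+s/\rho)$. We have
$4\rho+3s\le(4+3\pi^2/4)\Lambda^2\le\frac{23}2\Lambda^2$. By monotonicity of $E_t$,
\eqref{eq:chain} and Lemma \ref{lem:diss},
\[
E_T\le\int_0^T\omega E_t\,dt\le\KL(\bar q\mid\bar\Pi)+A\le\frac{4\rho+3s}\rho\,A
\le\frac{23\Lambda^2}{\nu\rho T}\,(E_0-E_T).
\]
Thus $E_T\le E_0/(1+a)$ with $a=\nu\rho T/(23\Lambda^2)$. Since $\nu\rho\le\frac25\Lambda^3$, we
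have $a\le1/12$, and therefore $\log(1+a)\ge\frac{23}{24}a=cT$. This proves
$\theta(T)\le e^{-cT}$. By iteration, $\theta(t)\le e^{-c(t-T)}$ for all $t\ge0$. Finally,
$e^{cT}\le e^{1/15}<1.1$.
\end{proof}

\section{Proofs of the Wasserstein bounds}\label{sec:Wproofs}

\subsection{Bounds for the shifted coupling}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Put $\bar w=w/\nu$, $\varepsilon=M/\nu^2\le1/36$ and $g=\gamma/\nu$. The flow contributes at
most $\nu\big(2z\cdot\bar w+2|\bar w|^2+\varepsilon|z|(2|z|+6|\bar w|)\big)$ to the drift of $Q$. The
collisions contribute $\nu\big((3g^2-2g)|z|^2-2z\cdot\bar w-3|\bar w|^2\big)$. Since
$6\varepsilon|z||\bar w|\le\frac12|\bar w|^2+18\varepsilon^2|z|^2$, the drift is at most
\[
-\nu\Big(\tfrac12|\bar w|^2+(2g-3g^2-2\varepsilon-18\varepsilon^2)|z|^2\Big).
\]
For $g=0$, this is at most $\frac52\nu\varepsilon|z|^2\le4\nu\varepsilon Q$, because
$Q\ge\frac23|z|^2$. For $g=2\varepsilon$, it is at most
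$-\nu(\frac12|\bar w|^2+\frac76\varepsilon|z|^2)\le-\nu\varepsilon Q$, because
$Q\le\frac76|z|^2+9|\bar w|^2$. Dynkin's formula gives the two bounds on $\E Q_t$. For
$g=2\varepsilon$ it also gives $\E\int_0^\infty|z_t|^2dt\le\frac{6\nu}{7M}\E Q_0$. It remains to
note that $\E\sum_k|b_k|^2=\nu\gamma^2\,\E\int_0^\infty|z_t|^2dt$.
\end{proof}

\subsection{Convergence to equilibrium}

\begin{proof}[Proof of Theorem \ref{thm:W}]
(i) Write $\|(x,v)\|^2=M|x|^2+|v|^2$ and $R=R(\mu)$, and note that $R^2\ge d$. Let
$Z\sim\mu$ and $Y\sim\Pi$ be independent. For $0<\varepsilon\le1$, let $\mu^\varepsilon$ be the law
of $Y^\varepsilon=Z+\varepsilon(Y-Z)$. On the torus, $Y-Z$ is the shortest difference, which
is almost surely unique. Given $Z$, the map $Y\mapsto Y^\varepsilon$ is almost everywhere
injective with Jacobian $\varepsilon^{2d}$. By convexity of the entropy,
\[
\KL(\mu^\varepsilon\mid\Pi)\le2d\log(1/\varepsilon)+\E[H(Y^\varepsilon)-H(Y)].
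\]
The gradient of $H$ is $1$-Lipschitz from $\|\cdot\|$ to the dual norm $\|\cdot\|_*$. Hence
$H(Y^\varepsilon)-H(Y)\le\frac12\|\nabla H(Y)\|_*^2+\|Y-Z\|^2$. Integration by parts gives
$\int|\nabla U|^2d\Pi_x=\int\Delta U\,d\Pi_x\le Md$, so $\E\|\nabla H(Y)\|_*^2\le2d$. Therefore
\[
\KL(\mu^\varepsilon\mid\Pi)\le2R^2\big(1+\log(1/\varepsilon)\big).
\]
Under the synchronous coupling, $\|(z,w)\|$ grows at exponential rate at most $\sqrt M$
along the flow and does not increase at collisions. By Theorem \ref{thm:ent} and
\eqref{eq:T2},
\[
\W_{2,\sqrt\rho}(\mu p_t,\Pi)\le\varepsilon e^{\sqrt Mt}R
+\Big(4.4\,e^{-ct}R^2\big(1+\log(1/\varepsilon)\big)\Big)^{1/2}.
\]
Choose $\varepsilon=e^{-2\sqrt Mt}$ and use $c\le\sqrt M$.

(ii) Let $W=\W_{2,\nu}(\mu,\Pi)/\nu$, and start two copies of the whole system from an
optimal coupling of $\mu$ and $\Pi$. Then $\E Q_0\le\frac72W^2$. Use $\gamma=2M/\nu$ up to
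time $t_0=5t/6$ and $\gamma=0$ afterwards. The first copy is an Andersen process. Let
$\hat\mu$ be the law of the second copy at time $t_0$; its law at time $t$ is
$\hat\mu p_{t/6}$. By Lemma \ref{lem:shift} and \eqref{eq:Qequiv},
\[
\nu^{-2}\W_{2,\nu}(\mu p_t,\hat\mu p_{t/6})^2\le7e^{-Mt/(6\nu)}W^2 .
\]
If the second copy were driven by $\xi$ instead of $\hat\xi$, it would be stationary. By
the data processing inequality, \eqref{eq:Theta} and Lemma \ref{lem:shift}, we thus
have $\KL(\hat\mu\mid\Pi)\le\E\log\Theta\le6MW^2$. Theorem \ref{thm:ent} and \eqref{eq:T2} give
\[
\nu^{-2}\W_{2,\nu}(\hat\mu p_{t/6},\Pi)^2\le13.2\,(M/\rho)\,e^{-ct/6}W^2 .
\]
The claim follows from the triangle inequality, since $c\le M/\nu$ and
$\sqrt7+\sqrt{13.2}<7$.
\end{proof}

\subsection{Contractivity with weak interactions}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Set
\[
\delta=\frac1{8\sqrt M},\quad a=1+\sqrt MD,\quad T=\frac\nu M(18+4\log a),\quad
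\Xi=\frac JMe^{36}a^8,\quad \eta=\frac1{16}e^{-4MD^2-2}.
\]
Since $a^9e^{-MD^2}$ is bounded by a universal constant, we can choose $\varepsilon_0\le1$
so small that the hypotheses imply
\begin{equation}\label{eq:small}
8a\Xi\le\eta\qquad\text{and}\qquad c'\le\eta/T .
\end{equation}
We will show that $p_t$ multiplies $\W_\dd$ by at most $4$ for $t\le T$, and by at most
$1-\eta$ for $t=T$. The theorem then follows by iteration, as $4/(1-\eta)\le5$. By
Kantorovich duality, it suffices to consider deterministic initial states
$y,\tilde y$. Since $\dd$ is a sum over particles, we may change one particle at a time
(path coupling \cite{BD}). So suppose that $y$ and $\tilde y$ differ only in particle
$i$, and fix $t\le T$.

\emph{The coupling.} Let $Z=(X,V)$ be the Andersen process started at $y$. Let $\xi$ be
the Gaussian vectors that particle $i$ receives in $[0,t]$, and let $\mathcal F$ comprise
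all the other randomness. We introduce a test particle $\hat Y$. It starts at
$\tilde y_i$, and at position $x_i$ it feels the force $-\nabla_iU(x_i,(X_j)_{j\ne i})$. At the
collisions of $i$ it receives the shifted velocities $\hat\xi$ of Section
\ref{sec:shift}, with $\gamma=2M/\nu$ and $(z,w)=Z_i-\hat Y$. Because $L\le M$, Lemma
\ref{lem:shift} applies. We write $r_s=|z_s|+|w_s|/\nu$.

Given $\mathcal F$ and $\xi$, put $\tilde\xi=\hat\xi$ with probability $\min(1,1/\Theta)$. On the
complementary event $F$, draw $\tilde\xi$ from the residual law that makes it standard
Gaussian given $\mathcal F$. This is a maximal coupling, so Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\Prob(F\mid\mathcal F)^2\le\tfrac12\,\E[\log\Theta\mid\mathcal F].
\end{equation}
Let $\tilde Z$ be the process started at $\tilde y$ and driven by $(\mathcal F,\tilde\xi)$. It is
an Andersen process. Let $Y$ be the test particle driven by $\tilde\xi$ instead of
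$\hat\xi$, and let $e_s$ be the distance between the positions of $Y$ and $Z_i$. Then
$Y=\hat Y$ outside $F$, and $e_s\le\min(D,\,r_s+D\mathbf 1_F)$.

\emph{The effect of the interaction.} Compare $\tilde Z$ with the system
$(Y,(Z_j)_{j\ne i})$. The two have the same initial state and receive the same
velocities. The latter solves the equations of motion up to an error of at most
$J_{ji}e_s$ in the force on particle $j$. Hence the differences in position and
velocity of particle $j$ are bounded pathwise by $\alpha_j$ and $\nu\beta_j$, where
\[
\dot\alpha_j=\nu\beta_j,\qquad
\nu\dot\beta_j=L\alpha_j+\sum_lJ_{jl}\alpha_l+J_{ji}e_s,\qquad \alpha(0)=\beta(0)=0,
\]
and $\beta_j$ is reset to $0$ at the collisions of $j$. Put $\Sigma=\sum_j(\alpha_j+\beta_j)$. By
linearity, $\Sigma(t)=\int_0^t\Gamma_se_s\,ds$. Here $\Gamma_s$ is the value of $\Sigma(t)$ for the
system with $e=0$, started at time $s$ from $\alpha=0$ and $\beta_j=J_{ji}/\nu$. In
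particular, $\Gamma_s$ is $\mathcal F$-measurable.

For the system with $e=0$, write $\bar\alpha=\sum_j\alpha_j$, $\bar\beta=\sum_j\beta_j$ and
$\Sigma_2=\sum_j\beta_j^2$. The drift of $\Sigma^2$ is at most
$2\nu^{-1}(L+J)\Sigma\bar\alpha+\nu\Sigma_2$. The drift of $\Sigma_2$ is at most
$2\nu^{-1}(L+J)\bar\beta\bar\alpha-\nu\Sigma_2$. Since $L+J\le2M$, their sum is at most
$4M\Sigma^2/\nu$. Therefore $\E\Gamma_s^2\le2(J/\nu)^2e^{4M(t-s)/\nu}$, and we arrive at
\begin{equation}\label{eq:split}
\dd(Z_t,\tilde Z_t)\le\mathbf 1_F+\mathbf 1_{F^c}\min\Big(1,\frac{r_t}\delta\Big)
+\frac1\delta\int_0^t\Gamma_se_s\,ds,\qquad
\int_0^t\|\Gamma_s\|_{L^2}\,ds\le\Xi .
\end{equation}

\emph{The case $r_0<\delta$.} Here $\dd(y,\tilde y)=r_0/\delta$. Lemma \ref{lem:shift} and
\eqref{eq:Qequiv} give $\|r_s\|_{L^2}\le3e^{-Ms/(2\nu)}r_0$ and $\E\log\Theta\le6Mr_0^2$. By
\eqref{eq:pinsker}, $\|\Prob(F\mid\mathcal F)\|_{L^2}\le r_0/(4\delta)$. Applying the
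Cauchy--Schwarz inequality in \eqref{eq:split}, we find
\[
\E\,\dd(Z_t,\tilde Z_t)\le\Big(3e^{-Mt/(2\nu)}+\frac14+3\Xi+\frac{D\Xi}{4\delta}\Big)\frac{r_0}\delta
\le\Big(3e^{-Mt/(2\nu)}+\frac14+3a\Xi\Big)\dd(y,\tilde y).
\]
By \eqref{eq:small}, the factor is at most $4$, and for $t=T$ it is at most
$3/4\le1-\eta$.

\emph{The case $r_0\ge\delta$.} Here $\dd(y,\tilde y)=1$. The integral term in
\eqref{eq:split} has mean at most $D\Xi/\delta\le8a\Xi\le\eta$. This settles $t<T$, so let
$t=T$. At the first collision time $\tau$ of particle $i$, and before computing the
shift, we choose the lift anew so that $|z_\tau|\le D$. Just after this collision,
$w=-\gamma z$, and so $Q_\tau\le D^2$. Lemma \ref{lem:shift}, applied from time $\tau$, gives
\[
\E\log\Theta\le\tfrac12\gamma^2D^2+\tfrac{12}7MD^2\le2MD^2,\qquad
\E[r_T^2;\,\tau\le T/2]\le3D^2e^{-9}a^{-2}.
\]
Hence $\Prob(r_T>\delta/2)\le768e^{-9}+e^{-\nu T/2}\le1/4$. Moreover,
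$\E(\log\Theta)^-\le\E\,\Theta^{-1}=1$, so $\E(\log\Theta)^+\le2MD^2+1$, and Markov's inequality
gives $\Prob(\log\Theta>4MD^2+2)\le1/2$. With probability at least $1/4$, we therefore
have both $r_T\le\delta/2$ and $\log\Theta\le4MD^2+2$. It follows that
\[
\Prob(F^c,\ r_T\le\delta/2)\ge\tfrac14e^{-4MD^2-2}=4\eta .
\]
By \eqref{eq:split}, $\E\,\dd(Z_T,\tilde Z_T)\le1-2\eta+\eta=1-\eta$.
\end{proof}

\section{Proofs of the converse results}\label{sec:converse}

\subsection{Necessity of the logarithmic Sobolev inequality}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $g(x)$ be a smooth positive probability density with respect to $\Pi_x$ that is
constant outside a compact set, and let $I=\int|\nabla g|^2g^{-1}d\Pi_x$. Start the
process from $\mu=g\Pi$. We use the notation of \eqref{eq:chain}; note that $k_0=0$.
The marginals solve $\partial_sq_s+\operatorname{div}(uq_s)=0$. By the Benamou--Brenier bound
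\cite[Theorem 8.3.1]{AGS} and \eqref{eq:chain},
\[
\W_2(q_0,q_s)\le\int_0^s\|u(r,\cdot)\|_{L^2(q_r)}dr\le w(s):=\int_0^s\sqrt{2k_r}\,dr .
\]
The HWI inequality \cite{OV}, in the form of \cite[Corollary 20.13]{Vi}, now gives
\[
(E_0-E_s)+k_s=\KL(q_0\mid\Pi_x)-\KL(q_s\mid\Pi_x)\le w(s)\sqrt I+\tfrac K2w(s)^2 .
\]
Both terms on the left are nonnegative. In particular,
$\dot w\le(2w\sqrt I+Kw^2)^{1/2}$ almost everywhere. Integration yields
$w(t)\le\sqrt I\,(\cosh(\sqrt Kt)-1)/K$. Substituting this back, we get
\[
(1-\theta(t))\,\KL(g\Pi_x\mid\Pi_x)\le E_0-E_t\le\frac{\sinh^2(\sqrt Kt)}{2K}\,I .
\]
The case $K=0$ follows by letting $K\downarrow0$.
\end{proof}

\subsection{Optimality of the rate}

The first bound below involves the specific heat of the system. The second expresses
diffusive behavior at high frequency. For related lower bounds, see \cite{EL}.

\begin{lemma}\label{lem:lower}
Let $\M=\R^d$, let Assumption \ref{ass} hold, and suppose that $H\in L^2(\Pi)$. Then
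\[
\trel\ge\frac{\Var_\Pi(H)}{\nu d}\qquad\text{and}\qquad
\trel\ge\frac\nu2\Var_\Pi(x^1),
\]
where $x^1$ is the first scalar coordinate.
\end{lemma}

\begin{proof}
In $L^2(\Pi)$, the operator $\mathcal L$ is skew-adjoint, and $\mathcal A$ is bounded,
self-adjoint and nonpositive. Put $\mathcal E(f)=-\langle f,\mathcal Af\rangle$. For $f$ in the
domain of $\mathcal L$, we have $\int_0^t\mathcal E(p_sf)\,ds\le\|f\|^2/2$.

Suppose that $\theta(t)\le1/4$. Expanding the entropy of $(1+\varepsilon f)\Pi$ to second
order, for bounded $f$ with mean zero, shows that $p_t^*$ has norm at most $1/2$ on
functions of mean zero. The same then holds for $p_t$. If $f$ has mean zero and
$\mathcal G^*f=\mathcal A\varphi$, the Cauchy--Schwarz inequality for $\mathcal E$ gives
\[
\tfrac12\|f\|^2\le\langle f,f-p_tf\rangle=-\int_0^t\langle\mathcal A\varphi,p_sf\rangle\,ds
\le\big(t\,\mathcal E(\varphi)/2\big)^{1/2}\|f\| .
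\]
Thus $t\ge\|f\|^2/(2\mathcal E(\varphi))$. For the first bound, take $f=\varphi=H-\Pi(H)$, so that
$\mathcal E(\varphi)=\nu d/2$. For the second, take $f=x^1-\Pi(x^1)$ and $\varphi=v^1/\nu$, so that
$\mathcal E(\varphi)=1/\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
The proof of Theorem \ref{thm:ent} gives $\trel\le4/\Lambda+(\log4)/c$. Since
$\nu\rho\le\frac25\Lambda^3$, this is at most $35\Lambda^2/(\nu\rho)$. For the lower bound, it
suffices to show that
\[
\sup\trel\ge\max\Big(\frac1\nu,\ \frac\nu{2\rho},\ \frac K{45\,\nu\rho}\Big).
\]
Lemma \ref{lem:lower} with $U=\rho|x|^2/2$ gives the first two terms, and hence also the
third if $K\le45\rho$. For $K>45\rho$, we need a potential with
$\Var_\Pi(U)\ge dK/(45\rho)$. A dilation of $x$ leaves this variance and the ratio $K/\rho$
unchanged. So we may assume that $K=5$ and $\rho=\varepsilon^2$ with $\varepsilon<1/3$.

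Choose a smooth concave function $s$ on $[0,\infty)$ with $s(r)=r$ for $r\le1/2$ and
$s(r)=1+\varepsilon(r-2)$ for $r\ge3/2$. This is possible because the two lines meet in
$(1/2,3/2)$. Put $r=|x|/\sqrt d$ and $\Psi(x)=s(r)x/r$. The eigenvalues of $\nabla\Psi$ are
$s'(r)$ and $s(r)/r$, and $s(r)/r\ge s'(r)\ge\varepsilon$. Let $\Pi_x$ be the image of $\N$ under
the $\varepsilon^{-1}$-Lipschitz map $\Psi^{-1}$. Then $\Pi_x$ satisfies LSI$(\varepsilon^2)$, and its
potential is
\[
U(x)=d\,u_0(r)+u_1(r),\qquad u_0=\frac{s^2}2-\log\frac sr,\qquad u_1=\log\frac s{rs'} .
\]
The eigenvalues of $\nabla^2U$ are $u_0''+u_1''/d$ and $(u_0'+u_1'/d)/r$. The functions $u_1$,
$u_1'/r$ and $u_1''$ are bounded and do not depend on $d$. For $r\le1/2$ we have
$u_0=r^2/2$. For $r\ge1/2$,
\[
u_0'=ss'+\frac1r-\frac{s'}s\ge0,\qquad
u_0''=s'^2\Big(1+\frac1{s^2}\Big)+s''\Big(s-\frac1s\Big)-\frac1{r^2}\ge-4,
\]
because $s''\le0$, and $s''=0$ wherever $s>1$. Hence $\nabla^2U\ge-5$ for large $d$. The
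Hessian is also bounded above, so Assumption \ref{ass} holds and $H\in L^2(\Pi)$.

Under $\Pi_x$, the variable $d\,s(r)^2$ is chi-squared with $d$ degrees of freedom. As
$d\to\infty$, $\sqrt{2d}\,(s(r)-1)$ is therefore asymptotically standard normal. We have
$s(2)=1$, $s'(2)=\varepsilon$ and $u_0'(2)=1/2$. It follows that $(U-d\,u_0(2))/\sqrt d$ converges
in law to a centered Gaussian with variance $1/(8\varepsilon^2)$. The variance is lower
semicontinuous under convergence in law, so for large $d$,
\[
\Var_\Pi(H)\ge\Var_\Pi(U)\ge\frac d{9\varepsilon^2}=\frac{dK}{45\rho}.
\]
Lemma \ref{lem:lower} completes the proof.
\end{proof}

\subsection{Obstructions to contractivity}

\begin{proof}[Proof of Proposition \ref{prop:no}]
(i) The particles are independent, so we may take $m=1$. The point $0=(0,0)$ is fixed
by the flow, and $U''(0)=-L$. For $\tilde y=h(1,\sqrt L)$ and $h\downarrow0$, linearization gives
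\[
r_h:=\dd(\phi_t(\tilde y),0)=\big(e^{\sqrt Lt}+o(1)\big)\,\dd(\tilde y,0).
\]
The function $f=(r_h-\dd(\cdot,0))^+$ is $1$-Lipschitz. The event that no collision
occurs shows that $p_tf(0)\ge e^{-\nu t}r_h$. When the process starts at $\tilde y$, this
event contributes nothing to $p_tf(\tilde y)$. On its complement, $f(X_t,V_t)>0$ forces
the last resampled velocity to be $O(h)$, because the backward flow is Lipschitz and
fixes $0$. This has probability $O(h)$. Hence
$p_tf(0)-p_tf(\tilde y)\ge(e^{-\nu t}-O(h))\,r_h$, and the claim follows as $h\downarrow0$.

(ii) Take $m=1$ and $n=2$. Let $\chi$ be smooth and even, with $0\le\chi\le1$, equal to $1$
near $0$ and supported in $[-1/2,1/2]$. Define
\[
U(x)=\tfrac12|x|^2-x_2^2\,\chi(x_2/x_1),
\]
where the last term is $0$ if $x_1=0$. This function is homogeneous of degree two and
smooth away from the origin, so $\nabla U$ is Lipschitz. We have $U=a(x)|x|^2/2$, where $a$
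depends only on the direction of $x$ and $3/5\le a\le1$. The bi-Lipschitz map
$x\mapsto\sqrt{a(x)}\,x$ has Jacobian $a$ and sends $\Pi_x$ to a bounded perturbation of $\N$.
Thus $\Pi_x$ satisfies an LSI.

Start the process at rest at $(R,h)$, where $h\in\{0,1\}$. Let $y_s$ solve $\ddot y=-y$ with
$y_0=1$ and $\dot y_0=0$, and with $\dot y$ reset to $0$ at the collision times. Almost
surely no collision occurs at a zero of $y$, so $y_s\ne0$ for almost every $s$. The path
$(Ry_s,0)$ solves the equations of motion with all resampled velocities equal to
zero. By Gr\"onwall's lemma, $\sup_{s\le t}|X_s-(Ry_s,0)|$ is bounded by an integrable
random variable that does not depend on $R$.

For almost every $s$ and for large $R$, the point $X_s$ therefore lies in the cone
where $\partial_2U=-x_2$. Moreover, $|\partial_2U(x)|\le C|x_2|$ everywhere. By dominated
convergence, the mean $\bar x_R(s)$ of the second coordinate of $X_s$ satisfies
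\[
\bar x_R''+\nu\bar x_R'-\bar x_R\to0\quad\text{in }L^1(0,t)\qquad\text{as }R\to\infty .
\]
Hence $\bar x_R(t)\to h\,\bar x(t)$, where $\bar x''+\nu\bar x'=\bar x$, $\bar x(0)=1$ and $\bar x'(0)=0$.
Comparing $h=0$ with $h=1$, we see that the Lipschitz constant of $p_tx_2$ is at least
$\bar x(t)$, which grows exponentially.
\end{proof}

\end{document}
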